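\documentclass[preprint,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\title{Synchronization by slowly fading memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that memory can synchronize identical nonlinear systems driven by a common thermal noise, in any dimension, at any positive friction and at any positive temperature. It suffices that the memory profile be completely monotone, intense enough, and slowly varying on a logarithmic time scale. For a broad class of confining forces, not necessarily conservative, all trajectories then merge in mean square. This includes systems which, without memory, are chaotic at every friction. We also give explicit profiles that make the maximal Lyapunov exponent negative for massive particles in quartic wells, such as those of Fahy--Hamann and Duffing.
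\end{abstract}
\maketitle

Fahy and Hamann \cite{fahy} discovered that two copies of a chaotic particle can end up on one trajectory when both are exposed to the same random sequence. The effect is now familiar from Langevin dynamics \cite{ciesla} and from thermostatted molecular simulations \cite{uberuaga}. Its proofs, however, rest on restrictive conditions. For overdamped motion without memory they require strong noise or special structure, such as one dimension, or a gradient force together with radial symmetry or weak noise \cite{fgs,monmarche1}. Some restriction is unavoidable, because additive white noise provably produces chaos in the Hopf normal form with strong shear \cite{chemnitz,bax-hopf} and in the weakly damped Duffing oscillator \cite{bax-duffing}.

The role of memory was examined by Morgado, Cie\'sla, Longa and Oliveira \cite{morgado}. Their simulations of logistic maps and of the Fahy--Hamann particle showed that memory of intermediate range can strengthen a synchronization that exists without it. They suggested that the effect is general, and raised the question of finding the right memory profile. Memory has since been studied in stochastically coupled maps \cite{porfiri}, and loss of synchrony has been observed in simulations of nonlinear generalized Langevin equations \cite{jung}. The closest rigorous results known to us are contraction of generalized Langevin dynamics in convex potentials at high friction \cite{monmarche2}, and weak synchronization by sufficiently strong fractional noise \cite{blessing}.

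The aim of this work is to exhibit one class of memory profiles that synchronizes without convexity, high friction or strong noise, and even when the memoryless system is chaotic. Two models are treated. For the first, a particle under a general confining force, we prove global synchronization and bound its rate. For the second, a massive particle in a quartic well, we prove that the maximal Lyapunov exponent becomes negative. All results are analytical.

Eliminating a heat bath leaves a particle with both retarded friction and correlated noise \cite{zwanzig}. We write the resulting equation for $x\in\mathbb{R}^d$ as
\begin{equation}
m\ddot x+\gamma\dot x=F(x)-\int_0^t\Gamma(t-s)\,\dot x(s)\,ds+\xi(t)+\sqrt{2\gamma T}\,\dot W_0 ,
\label{gle}
\end{equation}
where $\gamma,T>0$, $k_B=1$, and $W_0$ is a Wiener process. The independent centered Gaussian force $\xi$ obeys the fluctuation-dissipation relation $\av{\xi_i(t)\xi_j(s)}=T\Gamma(|t-s|)\delta_{ij}$. Both noises are common to all copies of the system. We call the memory \emph{slowly fading}, with intensity $I$ and slope $\epsilon$, if in a fixed unit of time
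\begin{equation}
\Gamma(t)=\int_{(0,\infty)}e^{-\lambda t}\mu(d\lambda),\qquad \Gamma(0)=I,\qquad
k(t)\equiv-\dot\Gamma(t)\le\frac{\epsilon}{1+t},
\label{slow}
\end{equation}
with $\mu$ a positive measure. One example is the power law $I(1+t)^{-\alpha}$, with $\epsilon=\alpha I$. Another is
\begin{equation}
\Gamma_N(t)=\frac IN\sum_{j=1}^N e^{-\lambda_jt},\qquad \lambda_j=2^{-j},
\label{prony}
\end{equation}
with $\epsilon=3I/N$, as follows from $ze^{-z}\le2\int_{z/2}^ze^{-s}ds$. Integration by parts turns Eq.~(\ref{gle}) into
\begin{gather}
m\ddot x+\gamma\dot x+Ix-F(x)=y+\sqrt{2\gamma T}\,\dot W_0,\label{cage}\\
y(t)=\Gamma(t)x(0)+(k*x)(t)+\xi(t),\label{feedback}
\end{gather}
where $*$ is convolution on $[0,t]$. Thus memory places the particle in a harmonic cage of stiffness $I$, and the feedback $k*x$ gradually releases it.

The idea of the proof is as follows. A stiff cage suppresses chaos. Slowly fading memory removes the cage in small portions, each on a much longer time scale than the last. Each portion feels only the \emph{mean} response of the faster motion, and the noise that accompanies it keeps this mean response bounded. The adiabatic picture of a slow bath is that of Cugliandolo and Kurchan \cite{ck}. Smoothing scale by scale is inspired by the Polchinski flow \cite{bbd} and by gradient estimates for forward-backward equations \cite{delarue}. The separate treatment of conditional means and fluctuations is borrowed from stochastic sewing \cite{le}. No theorem from these works is needed below.

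Our first model is Eq.~(\ref{gle}) with a continuously differentiable force of either of two types, where $\kappa,b,L$ are arbitrary positive constants:
\begin{itemize}
\item[(a)] $m>0$ and $F(x)=-\kappa x+f(x)$, with $|f|\le b$ and $|DF+\kappa|=|Df|\le L$. We set $I_*=\gamma^2/(4m)+4mL^2/\gamma^2$.
\item[(b)] $m=0$, $e\cdot DF\,e\le L$ for unit vectors $e$, and
$(x-x')\cdot[F(x)-F(x')]\le b|x-x'|-\kappa|x-x'|^2$. We set $I_*=L$.
\end{itemize}
Here $|\cdot|$ is the Euclidean or operator norm. We write $\|X\|=\av{|X|^2}^{1/2}$, and $C$ denotes constants that may change from line to line. The main result is the following.

\emph{For every $I>I_*$ there is $C_0=C_0(I,m,\gamma,\kappa,b,L,d)$ such that every profile (\ref{slow}) with}
\begin{equation}
\epsilon\le\exp[-C_0(1+1/T)]
\label{eps}
\end{equation}
\emph{synchronizes the system. Any two solutions with common noise, started a distance $\Delta_0$ apart in phase space, satisfy}
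\begin{equation}
\|x(t)-x'(t)\|\le C\Delta_0\Gamma_*(t),\qquad
\Gamma_*(t)=\max_{0\le s\le t}\Gamma(s)\sqrt{\frac{1+s}{1+t}}\ \xrightarrow[t\to\infty]{}\ 0 ,
\label{main}
\end{equation}
\emph{with $C$ independent of $t$ and of the initial data. If the rates $\lambda$ are bounded away from zero, as in Eq.~(\ref{prony}), then $\Gamma_*(t)$ may be replaced by $e^{-\sigma t}$ for some $\sigma>0$.}

For a power law with $\alpha\le1/2$ one has $\Gamma_*=\Gamma$, and this rate cannot be improved. Indeed, for $m=0$ and $F=-\kappa x$, comparison in Eqs.~(\ref{cage}) and (\ref{feedback}) gives $|x-x'|\ge\Delta_0\Gamma(t)/(I+\kappa)$. Noise is also indispensable, since at $T=0$ every zero of $F$ is a solution for every profile.

To begin the proof we represent the correlated force as
\begin{equation}
\xi(t)=\iint_{s\le t}\sqrt{2T\lambda}\,e^{-\lambda(t-s)}\,W(ds,d\lambda),
\label{rep}
\end{equation}
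where $W$ is a vector white noise of intensity $ds\,\mu(d\lambda)$. Let $\cF_r$ be the history of $W$ and $W_0$ up to time $r$, and let $\av{\cdot}_r$ be the average conditioned on it. Along a given trajectory, an infinitesimal change $u$ of $y$ in Eq.~(\ref{cage}) produces a change $v=\cR u$ of $x$. The operator $\cR$ is linear, causal and random. We need two properties of the dynamics. The first is that along every trajectory
\begin{equation}
|\cR u(t)|\le\int_{[0,t]}|u(t-a)|\,\rho(da),\qquad \int(1+a)\,\rho(da)\le A,
\label{P1}
\end{equation}
where $A\ge1$ and $\rho$ is a nonrandom measure with a finite exponential moment. The second is that, for unit vectors $e$ and all $0\le r\le t$,
\begin{equation}
\big\langle[e\cdot(x(t)-\av{x(t)}_r)]^2\big\rangle_r\le B^2 .
\label{P2}
\end{equation}

For type (b), Eq.~(\ref{P1}) holds with $\rho(da)=\gamma^{-1}e^{-(I-L)a/\gamma}da$. For type (a) we have $v=g_0*(Df\,v+u)$, where
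\[
g_0(t)=\frac{e^{-\gamma t/2m}\sin\omega t}{m\omega},\qquad
\omega^2=\frac{I+\kappa}{m}-\frac{\gamma^2}{4m^2}>\frac{4L^2}{\gamma^2}.
\]
Gronwall's inequality gives $\rho(da)=(m\omega)^{-1}e^{-\nu a}da$ with $\nu=\gamma/(2m)-L/(m\omega)>0$. In both cases the same argument shows that free solutions of the linearized Eq.~(\ref{cage}) decay exponentially.

To check Eq.~(\ref{P2}), take two solutions with the same initial data whose noises $W,W_0$ agree up to time $r$ and are independent afterwards. Denote differences by $\Delta$, and in this paragraph condition all norms on $\cF_r$. Then $\|\Delta\xi\|^2\le2dTI$. For type (a),
\[
\Delta x=g_0*\big(k*\Delta x+\Delta f+\Delta\xi+\sqrt{2\gamma T}\,\Delta\dot W_0\big).
\]
We have $\int g_0=1/(I+\kappa)$ and, with $k=0$ at negative times, $\int|k(t-a)-k(t)|dt=2[I-\Gamma(a)]\le2\epsilon a$. Hence $\int|g_0*k|\le I/(I+\kappa)+C\epsilon$, which is bounded away from one for small $\epsilon$. It follows that $\sup_t\|\Delta x\|\le C(1+\sqrt T)$. For type (b), let $X=\|\Delta x\|$ and let $\bar X$ be its maximum on a finite interval. It\^o's formula gives
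\[
\frac\gamma2\frac{d}{dt}X^2\le-(I+\kappa)X^2+\big(I\bar X+b+\sqrt{2dTI}\big)X+2dT .
\]
At the maximum this yields $\kappa\bar X^2\le(b+\sqrt{2dTI})\bar X+2dT$. So in both cases $B^2\le C(1+T)$, uniformly in the profile for small $\epsilon$.

We now restore the feedback. If an infinitesimal force $h$ is added to Eq.~(\ref{feedback}), the total change $u$ of $y$ solves
\begin{equation}
u=h+k*\cR u .
\label{lin}
\end{equation}
We write $u=\cU h$ and $v=\cR u$. All inputs $h$ are adapted, that is, they may depend on the past of the noise. Since $1+a\le(1+a-a')(1+a')$ for $0\le a'\le a$, the operator $k*\cR$ is dominated by convolution with
\begin{equation}
p(a)=(k*\rho)(a)\le\frac{A\epsilon}{1+a}.
\label{p}
\end{equation}
In particular, $\|u\|$ is bounded on finite intervals whenever $\|h\|$ is. Put
\begin{equation}
\chi=\max\Big(2A,\frac{256B^2}{T}\Big),\quad c=\frac1{16\chi},\quad n=\lceil I/c\rceil,\quad G=2\cdot4^n,\quad \delta=5A^2G\epsilon .
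\label{const}
\end{equation}
The core of the proof is a bound on the response that is uniform in time:
\begin{equation}
\delta G\le\frac{c}{100}\quad\Longrightarrow\quad \sup_{t\ge0}\|\cU h(t)\|\le G\sup_{t\ge0}\|h(t)\| .
\label{gain}
\end{equation}
We assume the condition on the left from now on. It follows from Eq.~(\ref{eps}), because $n\le C(1+1/T)$. The derivation of Eq.~(\ref{gain}) uses nothing about the causal map $y\mapsto x$ beyond Eqs.~(\ref{P1}) and (\ref{P2}), and allows any $\cF_0$-measurable first term in Eq.~(\ref{feedback}). It consists of three estimates and an induction. We call a horizon $\ell$ \emph{stable} if, for every $r\ge0$ and every $h$ vanishing before $r$, the bound in Eq.~(\ref{gain}) holds with both suprema taken over $[r,r+\ell]$.

The first estimate says that on a stable horizon a decaying input has a decaying response. Let $w>0$ be nondecreasing, and set
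\[
\theta_w=\sup_a\int_0^ap(a-a')\Big[\frac{w(a)}{w(a')}-1\Big]da' .
\]
The function $\tilde u(t)=w(t-r)u(t)$ solves Eq.~(\ref{lin}) with the input $w(t-r)h(t)$ plus an adapted term of norm at most $\theta_w\sup\|\tilde u\|$. If $\theta_wG\le1/2$, this term can be absorbed, and
\begin{equation}
\sup_{a\le\ell}w(a)\|u(r+a)\|\le2G\sup_{a\le\ell}w(a)\|h(r+a)\| .
\label{weight}
\end{equation}
The condition is met whenever $w(a)/\sqrt{1+a}$ is nonincreasing, for then
\[
\theta_w\le A\epsilon\int_0^1\frac{z^{-1/2}-1}{1-z}\,dz=2A\epsilon\ln2 .
\]

The second estimate says that the remote past acts as a constant force. By a \emph{step} at time $r$ we mean an input $E\one_{[r,\infty)}$ with an $\cF_r$-measurable vector $E$. Its response is written $v(t)=S(t,r)E$. Let $\ell\ge1/\epsilon$ be stable, let $h$ vanish before $r$, and let $\|u\|\le M$ up to a time $t\ge r+\ell$. Define $r'=t-\ell$ and
\[
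Q(t)=\int_r^{r'}k(t-s)v(s)\,ds,\qquad u_0=\cU[h\one_{[r',\infty)}],\qquad v_0=\cR u_0 .
\]
The vector $Q(t)$ is $\cF_{r'}$-measurable. We claim that
\begin{equation}
\begin{split}
\big\|u(t)-u_0(t)-\cU[Q(t)\one_{[r',\infty)}](t)\big\|&\le\delta M,\\
\big\|v(t)-v_0(t)-S(t,r')Q(t)\big\|&\le\delta M .
\end{split}
\label{restart}
\end{equation}
To see this, split $u=u_-+u_+$ into its parts before and after $r'$. Then $u_+=\cU[(h+Q(t))\one_{[r',\infty)}+D]$, where $D=(k*\cR u_--Q(t))\one_{[r',\infty)}$. Before $r'$ we have $\cR u_-=v$, of norm at most $AM$. After $r'$ we have $\|\cR u_-(r'+a)\|\le M\rho((a,\infty))$, whose integral over $a$ is at most $AM$. Since $k$ decreases and $k\le\epsilon$, we get for $0\le a\le\ell$
\[
\|D(r'+a)\|\le AM[\Gamma(a)-\Gamma(\ell)]+A\epsilon M
\le A\epsilon M\Big(1+\ln\frac{1+\ell}{1+a}\Big)\le2A\epsilon M\sqrt{\frac{1+\ell}{1+a}} .
\]
By Eq.~(\ref{weight}), $\cU D$ obeys the last bound multiplied by $2G$. Hence $\|\cU D(t)\|\le4AG\epsilon M$ and $\|\cR\cU D(t)\|\le4A^2G\epsilon M$. Finally, $\|\cR u_-(t)\|\le AM/\ell\le A\epsilon M$. This proves Eq.~(\ref{restart}).

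The third estimate says that $Q$ is controlled by the mean response. In the same setting,
\begin{equation}
\|Q(t)\|\le[\Gamma(\ell)-\Gamma(t-r)]\sup_{r+\ell\le s\le t}\|\av{v(s)}_{s-\ell}\|+\delta M .
\label{mean}
\end{equation}
Indeed, times $s<r+\ell$ contribute at most $A\epsilon M$ to $Q$, because $k(t-s)\le\epsilon/\ell$. At later times we write $v(s)=\av{v(s)}_{s-\ell}+\zeta(s)$. The conditional means give the first term of Eq.~(\ref{mean}). The fluctuations satisfy $\|\zeta\|\le AM$ and are uncorrelated at time differences of $\ell$ or more. The mean square of their contribution is therefore at most $2\ell A^2M^2\int_\ell^\infty k^2\le2A^2\epsilon^2M^2$. Since $(1+\sqrt2)A\epsilon\le\delta$, Eq.~(\ref{mean}) follows.

For the induction we divide the profile into portions of height $c$. Let $\ell_0=1/\epsilon$ and define $\ell_{j+1}$ by $\Gamma(\ell_j)-\Gamma(\ell_{j+1})=c$. Once $\Gamma(\ell_j)\le c$, we put $\ell_{j+1}=\infty$ and stop. This takes at most $n$ steps. We show that for every $r$, and every $h$ vanishing before $r$ with $\sup\|h\|\le1$,
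\begin{align}
\sup_{[r,r+\ell_j]}\|u\|&\le2\cdot4^j,&\|\av{v(r+\ell_j)}_r\|&\le2^j\chi&&\text{for general }h,\label{ind1}\\
\sup_{[r,r+\ell_j]}\|u\|&\le2^{j+1},&\|\av{v(r+\ell_j)}_r\|&\le\chi&&\text{for a step at }r.\label{ind2}
\end{align}
The bounds on the means are omitted when $\ell_j=\infty$. The essential point is that the last bound does not grow with $j$. For $j=0$ we have $\int_0^{\ell_0}p\le A\epsilon\ln(1+1/\epsilon)\le A\sqrt\epsilon\le1/2$. Hence $\|u\|\le2$ and $\|v\|\le2A\le\chi$.

Assume the four bounds for $\ell=\ell_j$, which is then stable, and let $\ell'=\ell_{j+1}$ and $P=2^{j+1}$. Denote by $(M_0,\chi_0)$ the pair of bounds in Eq.~(\ref{ind1}) or (\ref{ind2}), according to the kind of input. A step cut off before $r'$ is a step at $r'$, so this pair applies to $u_0$ and $v_0$. In both cases $2cP\chi_0=M_0/8$. Fix a finite time in $[r+\ell,r+\ell']$, and let $M$ and $q$ be the suprema of $\|u\|$ and $\|Q\|$ up to that time. Equations (\ref{restart}) and (\ref{mean}) give
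\[
q\le c(\chi_0+\chi q+\delta M)+\delta M,\qquad M\le M_0+Pq+\delta M .
\]
As $c\chi=1/16$, the first inequality yields $q\le2c\chi_0+2\delta M$. The second then gives $M\le\frac98M_0+3G\delta M$, so that $M\le2M_0\le G$. This proves both bounds on $u$ at level $j+1$, and $\ell'$ is stable. It also gives $\delta M\le c/100$ and $q\le3c\chi_0$. Using Eq.~(\ref{restart}) again,
\begin{equation}
\|\av{v(t)-v_0(t)}_{t-\ell}\|\le\chi q+\delta M\le\chi_0/4,\qquad r+\ell\le t\le r+\ell' .
\label{close}
\end{equation}
For finite $\ell'$ it follows that $\|\av{v(r+\ell')}_r\|\le5\chi_0/4$, which completes Eq.~(\ref{ind1}).

It remains to remove the factor $5/4$ for a step, and here the noise enters. Let $t=r+\ell'$, and let $E$ be $\cF_r$-measurable with $\|E\|\le1$. Put $\Psi(a)=\av{S(t,t-a)E}_r$. Applied to a step at $t-a$, Eq.~(\ref{close}) gives
\begin{equation}
\|\Psi(a)-\Psi(\ell)\|\le\chi/4,\qquad\ell\le a\le\ell' .
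\label{osc}
\end{equation}
We next bound an average of $\Psi$. The Gaussian vector $Z=\av{\xi(t)}_{t-\ell}-\av{\xi(t)}_r$ is independent of $\cF_r$. By Eq.~(\ref{slow}), $\Gamma(a)-\Gamma(2a)\le\epsilon$ for all $a$. The components of $Z$ therefore have variance $T[\Gamma(2\ell)-\Gamma(2\ell')]\le T(c+\epsilon)\le2cT$. From Eq.~(\ref{rep}), $\av{\xi_i(s)Z_j}=T\phi(s)\delta_{ij}$, where $\phi$ vanishes before $r$ and
\[
\phi(s)=\Gamma\big(t+s-2\min(s,t-\ell)\big)-\Gamma(t+s-2r),\qquad r\le s\le t .
\]
Gaussian integration by parts, that is, Novikov's formula \cite{novikov}, reads
\[
T\av{\cR\cU[\phi E](t)}_r=\big\langle(x(t)-\av{x(t)}_r)\,(Z\cdot E)\big\rangle_r .
\]
It applies because, by Eq.~(\ref{P1}), the derivative of $x(t)$ along a bounded shift of $\xi$ has a nonrandom bound. By Eq.~(\ref{P2}), the right side has norm at most $B\sqrt{2cT}$. On $[r,t]$ the function $\phi$ differs by at most $2\epsilon$ from
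\[
\Gamma\big(\max(t-s,\ell)\big)-\Gamma(\ell')=\int_\ell^{\ell'}k(a)\,\one_{[t-a,\infty)}(s)\,da ,
\]
which is a superposition of steps. Since $\ell'$ is stable, this replacement changes the response by at most $2AG\epsilon\le\delta$. Thus
\[
\Big\|\frac1c\int_\ell^{\ell'}k(a)\Psi(a)\,da\Big\|\le B\sqrt{\frac2{cT}}+\frac\delta c\le\frac{\chi}{\sqrt8}+\frac1{100}.
\]
The weight $k/c$ has unit integral over $[\ell,\ell']$. By Eq.~(\ref{osc}), $\Psi(\ell')$ lies within $\chi/2$ of this average. Hence $\|\Psi(\ell')\|\le\chi/2+\chi/\sqrt8+1/100\le\chi$. This closes the induction and proves Eq.~(\ref{gain}).

To obtain Eq.~(\ref{main}), join the two initial states by a segment and differentiate the solution along it. The derivative is $v_f+\cR\cU h$. Here $v_f$ is a free solution of the linearized Eq.~(\ref{cage}), and $h=\Gamma(t)[x'(0)-x(0)]+k*v_f$. The function $\Gamma_*$ is nonincreasing, while $\sqrt{1+t}\,\Gamma_*$ is nondecreasing and at least $I$. So $|v_f|+|h|\le C\Delta_0\Gamma_*$, and Eq.~(\ref{weight}) applies with $w=1/\Gamma_*$ on every horizon. Together with Eq.~(\ref{P1}), it bounds the norm of the derivative by $C\Delta_0\Gamma_*(t)$. Integration along the segment gives Eq.~(\ref{main}). If the rates are bounded away from zero, then $h$ and $p$ decay exponentially. For $w(a)=e^{\sigma a}$ we then have $\theta_w\to0$ as $\sigma\to0$, and the same argument gives exponential decay. The proof is complete.

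Ordinary friction cannot replace memory in this result. Consider, in complex notation for $x\in\mathbb{R}^2$, the Hopf force
\[
F(x)=(a_1-a_2|x|^2)x+i(a_3+a_4|x|^2)x,\qquad a_2>0,
\]
with $m=0$, $\gamma=1$ and $\Gamma=0$. It is known that for suitable coefficients and $T$ the linearized flow grows almost surely at a rate $\Lambda_0>0$, for every nonzero initial point and tangent vector \cite{chemnitz,bax-hopf}. In the rotation term replace $|x|^2$ by $K\eta(|x|^2/K)$, where $\eta$ is smooth, $\eta(s)=s$ for $s\le1$, and $\eta$ is constant for $s\ge2$. The new force $F_K$ is of type (b), since its rotation term is a rigid rotation plus a field of compact support. Its stationary density, proportional to $\exp[(2a_1|x|^2-a_2|x|^4)/4T]$, does not depend on $K$. Also $|DF_K|\le C(1+|x|^2)$ uniformly in $K$.

Let $\pi_K$ be a stationary joint law of $x$ and the unit tangent vector $e$. The maximal exponent is at least $\int e\cdot DF_K\,e\,d\pi_K$. The laws $\pi_K$ are tight, and their limit points as $K\to\infty$ are stationary for the original force. By uniform integrability and the ergodic theorem, the integrals tend to $\Lambda_0$. So $F_K$ has a positive exponent for large $K$. Without mass and memory, $\gamma$ only rescales time. \emph{This system is therefore chaotic at every friction, and yet slowly fading memory synchronizes it at the same temperature.}

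Our second model is a particle of mass $m>0$ in a quartic well,
\begin{equation}
F=-\nabla V,\qquad V(x)=\beta|x|^4+V_1(x),\qquad\beta>0,
\label{quartic}
\end{equation}
where $V_1$ is smooth with bounded second and third derivatives. The Fahy--Hamann potential used in Ref.~\cite{morgado} has $d=2$, $\beta=1/(16\pi^2)$ and $V_1=\sum_i\sin(2\pi x_i)/(2\pi x_i)$. For $m=0$ these forces are of type (b). For $m>0$ the unbounded curvature calls for a separate argument. We take the profile (\ref{prony}) with a stretched range, $\Gamma(t)=\Gamma_N(t/\tau)$. The dynamics is then Eq.~(\ref{cage}) with $y=\sum_jy_j$ and
\begin{equation}
\dot y_j=\frac{\lambda_j}{\tau}(c_0x-y_j)+\sqrt{\frac{2Tc_0\lambda_j}{\tau}}\,\dot W_j,\qquad c_0=\frac IN .
\label{embed}
\end{equation}
For every $\tau$ it preserves the Gibbs distribution, proportional to $e^{-H/T}$, with
\[
H=\frac m2|\dot x|^2+V(x)+\sum_j\frac{|y_j-c_0x|^2}{2c_0} .
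\]
Memory therefore leaves the equilibrium of the particle unchanged. The process is hypoelliptic with an everywhere positive invariant density, and hence ergodic. We take it stationary on the whole time axis. Let $J(t)$ be the Jacobian of the flow in all the variables $(x,\dot x,y_j)$. By the subadditive ergodic theorem \cite{kingman}, the maximal Lyapunov exponent $\Lambda=\lim t^{-1}\ln|J(t)|$ satisfies
\begin{equation}
\Lambda\le t^{-1}\av{\ln|J(t)|}\qquad\text{for every }t>0 .
\label{subadd}
\end{equation}

\emph{For any potential (\ref{quartic}) and any $m,\gamma,T>0$, choose first $I$ and then $N$ large enough. Then $\limsup_{\tau\to\infty}\tau\Lambda<0$. In particular, $\Lambda<0$ for all sufficiently long memory ranges.}

We first show that the cage is stable on average. For large $I$ the matrix $\mathsf K(x)=I+\nabla^2V(x)$ is at least $I/2+4\beta|x|^2$, while $|\nabla^3V|\le C(1+|x|)\le CI^{-1/2}(I/2+4\beta|x|^2)$. For a solution of $m\ddot v+\gamma\dot v+\mathsf Kv=0$, put $\mathcal E=m|\dot v|^2+\gamma v\cdot\dot v+v\cdot\mathsf Kv$. If $I\ge2\gamma^2/m$, then $\mathcal E\ge\frac12(m|\dot v|^2+v\cdot\mathsf Kv)$, and
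\[
\dot{\mathcal E}=-\frac\gamma m\mathcal E+v\cdot\dot{\mathsf K}v\le\Big(2\vartheta|\dot x|-\frac\gamma m\Big)\mathcal E,\qquad\vartheta=CI^{-1/2}.
\]
The kernel $R(t,s)$ of $\cR$ and its $t$-derivative are thus bounded by $C\Pi(t,s)$, where $\Pi(t,s)=\exp\int_s^t(\vartheta|\dot x|-\gamma/2m)\,dt'$. For $m/\gamma\le\tau\le\infty$ the generator $\mathcal L$ of the process satisfies
\[
\mathcal Le^{H/2T}\le\Big(\frac{\gamma d}{m}-\frac{\gamma|\dot x|^2}{4T}\Big)e^{H/2T}.
\]
Since $H$ is bounded below and $\av{e^{H/2T}}<\infty$, the associated supermartingale gives $\av{\exp\int_0^t(\gamma|\dot x|^2/4T)\,dt'}\le Ce^{\gamma d\,t/m}$. We now use $4\vartheta|\dot x|\le\gamma|\dot x|^2/(8dT)+32dT\vartheta^2/\gamma$ and Jensen's inequality with the power $1/(2d)$. Fixing $I$ so large that $32dT\vartheta^2/\gamma\le\gamma/(2m)$, we obtain
\begin{equation}
\av{\Pi(t,s)^4}\le Ce^{-\gamma(t-s)/m}.
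\label{Pi}
\end{equation}
Hence the stationary processes
\[
\Sigma(t)=\int_{-\infty}^tR(t,s)\,ds,\qquad\Omega(t)=1+\int_{-\infty}^t\Pi(t,s)\,ds
\]
have fourth moments bounded uniformly in $\tau$.

Next we introduce the averaged system. Let $\Phi(y)$ be the mean of $x$ in the Gibbs state of the potential $V+I|x|^2/2-y\cdot x$. Replace $x$ by $\Phi(y)$ in Eq.~(\ref{embed}) and set $\tau=1$. The result has the form (\ref{feedback}), with profile $\Gamma_N$. The matrix $D\Phi$ is the covariance of $x$ divided by $T$, so $|D\Phi|\le2/I$ by the Brascamp--Lieb inequality \cite{bl}. This is Eq.~(\ref{P1}), with $\rho$ concentrated at zero.

Equation (\ref{P2}) holds as well. By the virial identity, $\Phi(y)$ lies within $\sqrt{2dT/I}$ of the solution of $\nabla V(x)+Ix=y$. Moreover, $-\nabla V$ obeys the last inequality of (b) with $\kappa=1$. Hence $|\Phi(y)-\Phi(y')|\le|y-y'|/(I+1)+C$. The comparison of two solutions used earlier now gives $\bar X\le(I\bar X+\sqrt{2dTI})/(I+1)+C$, so $B$ is independent of $N$. We fix $N$ so large that Eq.~(\ref{gain}) applies. A change of the initial values $y_j(0)$ is an exponentially decaying input $h$. Equation (\ref{weight}) with an exponential weight, followed by integration of the linearized equation for each $y_j$, then bounds the Jacobian $\bar J$ of the averaged system:
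\begin{equation}
\|\bar J(s)\|\le Ce^{-\sigma s},\qquad\sigma>0,
\label{Jbar}
\end{equation}
uniformly in the initial state.

To pass to the limit of large $\tau$ we use the block method of stochastic averaging \cite{khas}. At $\tau=\infty$ the $y_j$ are frozen, and conditionally on them $(x,\dot x)$ is an ergodic Langevin process. Let $\mathsf C(t)$ be the conditional covariance of $x(t)$ and $x(0)$. Since $R(t,0)=m^{-1}\partial x(t)/\partial\dot x(0)$, integration by parts in the Maxwell distribution gives the linear response relation
\[
\av{R(t,0)\mid y}=T^{-1}\av{x(t)\dot x(0)^{\top}\mid y}=-T^{-1}\dot{\mathsf C}(t).
\]
By Eq.~(\ref{Pi}), $\mathsf C(t)$ has a limit, and by ergodicity the limit is zero. Therefore $\av{\Sigma\mid y}=\mathsf C(0)/T=D\Phi(y)$.

Let $\psi$ stand for either $x-\Phi(y)$ or $\Sigma-D\Phi(y)$. At $\tau=\infty$ the ergodic theorem gives $\av{|\ell^{-1}\int_0^\ell\psi\,dt|}\to0$ as $\ell\to\infty$. For fixed $\ell$ this average is continuous as $\tau\to\infty$, because the trajectories converge on bounded time intervals and Eq.~(\ref{Pi}) controls the moments and the tail of $\Sigma$. Fix $s_0>0$ and cut $[0,\tau s_0]$ into blocks of length $\ell$. By stationarity all blocks have the same law, and the largest integral of $|\psi|$ over one block is $O(\sqrt\tau)$ in norm. Letting $\tau\to\infty$ and then $\ell\to\infty$, we find
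\begin{equation}
\max_{t\le\tau s_0}\Big|\frac1\tau\int_0^t\psi\,dt'\Big|\to0\quad\text{in probability}.
\label{avg}
\end{equation}
Take $\psi=x-\Phi(y)$ and apply Gronwall's inequality. It follows that $y_j(\tau s)$ approaches the averaged solution with the same initial value and the noise $\tau^{-1/2}W_j(\tau s)$, in probability and uniformly for $s\le s_0$.

The tangent vectors converge too. Consider a unit change of the initial state. Let $v$ be the resulting change of $x$, let $z=(z_j)$ be that of $(y_j)$, and put $u=\sum_jz_j$. Set $g(t)=(|x(0)|+\Omega(0))\Pi(t,0)$, so that $\|g(t)\|\le Ce^{-\gamma t/4m}$. Then
\[
|v(t)|+|\dot v(t)|\le Cg(t)+C\int_0^t\Pi(t,s)|z(s)|\,ds,\qquad
|\dot z(t)|\le\frac C\tau(g+\Omega)\big(1+\max_{s\le t}|z(s)|\big).
\]
Let $\bar z=1+\max_{t\le\tau s_0}|z(t)|$. Gronwall's inequality gives $\ln\bar z\le C+C\tau^{-1}\int_0^{\tau s_0}(g+\Omega)\,dt$. Thus $\ln\bar z$ and the positive part of $\ln|J(\tau s_0)|$ are bounded in mean square as $\tau\to\infty$, and the total variation of $z$ is bounded in probability. Replacing $z(s)$ by $z(t)$ under the integrals gives
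\begin{equation}
|v-\Sigma u|\le C\bar z\,e_\tau,\qquad|v|+|\dot v|\le C\Omega|z|+C\bar z\,e_\tau,
\label{slave}
\end{equation}
where
\[
e_\tau(t)=g(t)+\frac1\tau\int_0^t ds\,\Pi(t,s)\int_s^t(g+\Omega)\,dt',\qquad
\av{e_\tau(t)}\le C\big(e^{-\gamma t/4m}+\tau^{-1}\big).
\]
In the integrated form of $\dot z_j=\lambda_j(c_0v-z_j)/\tau$ we may therefore replace $v$ by $\Sigma u$, with an error that vanishes in probability. We may then replace $\Sigma$ by $D\Phi(y)$, integrating by parts and using Eq.~(\ref{avg}) with the bound on the variation of $z$. Continuity of $D\Phi$ and Gronwall's inequality give $z(\tau s_0)-\bar J(s_0)z(0)\to0$ in probability.

By Eq.~(\ref{slave}), with probability tending to one,
\[
|J(\tau s_0)|\le C\,\Omega(\tau s_0)\,|\bar J(s_0)|+e^{-\sigma s_0}.
\]
By Eq.~(\ref{Jbar}) and the Cauchy--Schwarz inequality, the right side has mean at most $Ce^{-\sigma s_0}$, with $C$ independent of $s_0$. The exceptional event is negligible because of the mean square bound on the logarithm. Jensen's inequality and Eq.~(\ref{subadd}) now yield
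\[
\limsup_{\tau\to\infty}\tau\Lambda\le-\sigma+\frac{\ln C}{s_0},
\]
and letting $s_0\to\infty$ proves the claim.

For the Duffing potential $V=x^2/2+x^4/4$ with $m=1$ and no memory, Baxendale \cite{bax-duffing} proved that $\Lambda/\gamma^{1/3}$ tends to a positive constant as $\gamma\to0$ at fixed $T$. At any such small friction, \emph{memory reverses the sign of the Lyapunov exponent without changing the equilibrium distribution.}

In summary, the constructive role of memory proposed in Ref.~\cite{morgado} is a general property of generalized Langevin dynamics, and it extends to creating synchrony where none existed. For the first model a single profile works for all forces with the same bounds $\kappa,b,L$, and synchronization is global. For massive particles in quartic wells we have proved linear stability only. Our conditions are sufficient, and we make no claim that they are optimal. The slopes allowed by the proof are very small, so the guaranteed synchronization times are long. The proof also keeps an instantaneous friction $\gamma>0$, however weak, and does not cover a single exponential profile or the logistic maps. Which profile synchronizes a given system fastest remains open.

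\end{document}
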